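# Confidence Corridors for Multivariate Generalized Quantile Regression under Minimal Bandwidth Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bandwidths $h$ for which the maximal deviation of an undersmoothed local constant quantile estimator with $d$ covariates has a Gumbel limit. With a saddlepoint centering the limit holds whenever $nh^d/\log n\to\infty$, which is exactly the condition for uniform consistency. Within this range the classical centering is correct if and only if $nh^d/\log^3n\to\infty$, unless an explicit skewness coefficient vanishes identically. For expectile and mean regression with $b>2$ moments, the sharp condition is $\liminf n^{1-2/b}h^d\log n>0$. The results hold in every dimension, for every positive order of smoothness and for kernels of any order. They also yield a quantile corridor which is valid on the whole range and needs no estimate of the error density.

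## 1. Introduction

Conditional quantile and expectile curves describe the tails of a response given a covariate $X\in\mathbb R^d$. A confidence corridor (CC) covers such a curve simultaneously over a region, and so turns a kernel estimate into a test of a proposed functional form. Its calibration rests on the law of the maximal deviation of the estimate. We ask how large the local sample size $N=nh^d$ must be for this law to be of Gumbel type.

Limit theorems of this kind go back to Bickel and Rosenblatt (1973) for densities and Härdle (1989) for univariate $M$-smoothers. Chao, Proksch, Dette and Härdle (2014), henceforth CPDH, proved one for multivariate quantile and expectile regression. They linearize the estimator and couple the linear term with a Gaussian field. This requires $nh^{3d}/\log^2n\to\infty$ and smoothness of order $s>d$.

The Gaussian step has since been improved by Chernozhukov, Chetverikov and Kato (2014) and Cattaneo and Yu (2024). The sharpest general bounds known to us are those of Chernozhukov, Chetverikov, Kato and Koike (2026). Applied to the discretized linear term, they give an error of order $N^{-1/2}(\log n)^{3/2}(\log N)^{1/2}$ for bounded scores. For scores with $b\ge4$ moments they require $n^{1-2/b}h^d/\log n\to\infty$. For quantiles there is a further obstacle. The uniform Bahadur remainder $(\log n/N)^{3/4}$ of Kong, Linton and Xia (2010) and Guerre and Sabbah (2012) is negligible on the Gumbel scale only if $N/\log^5n\to\infty$. This is the weakest condition that these tools deliver.

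We go further in three respects.

1. We obtain a Gumbel limit for quantile regression whenever $N/\log n\to\infty$. Outside this range the estimator is not uniformly consistent.
2. We show that the limit theorem of CPDH has its exact threshold at $N\asymp\log^3n$, and we find the limit at and below the threshold.
3. We find the exact relation between bandwidth and moments for expectiles and means.

Several ideas are borrowed. Our tail approximation starts from the likelihood ratio identity of Yakir and Pollak (1998), which Nardi, Siegmund and Yakir (2008) applied to smooth, approximately Gaussian fields. Large deviation corrections for maxima appear in Chan and Lai (2006), Chan (2007) and Kabluchko and Wang (2014). For maxima of independent coordinates, the $\log^3$ barrier and a phase transition in the number of moments are known; see Chernozhukov, Chetverikov and Koike (2023) and Kock and Preinerstorfer (2023). The condition $N/\log n\to\infty$ is familiar from uniform consistency in mean regression; see Einmahl and Mason (2005).

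Section 2 presents the estimators and the results. The assumptions and complete proofs follow the references.

## 2. Asymptotic confidence corridors

### 2.1. Prerequisites

Let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d. with design density $f$ and conditional distribution function $F(y|x)$. Fix $\tau\in(0,1)$ and let $\theta_0(x)$ be the conditional $\tau$-quantile or $\tau$-expectile. The errors $\varepsilon_i=Y_i-\theta_0(X_i)$ may depend on $X_i$; their conditional distribution function and density are $F_\varepsilon(w|x)$ and $f_\varepsilon(w|x)$. With $K_i(x)=K((x-X_i)/h)$, let
$$\hat\theta_q(x)\in\arg\min_\theta\sum_{i=1}^nK_i(x)\,\big|q-\mathbf 1\{Y_i<\theta\}\big|\,|Y_i-\theta|^k,$$
where $k=1$ for quantiles and $k=2$ for expectiles. Any global minimizer may be taken, and $\hat\theta_q(x)=\infty$ if there is none. The kernel may take negative values.

For quantiles put $\sigma^2=\tau(1-\tau)$ and $\varphi(x)=f_\varepsilon(0|x)$. For expectiles put $\psi(w)=|\tau-\mathbf 1\{w<0\}|\,w$, $\sigma^2(x)=E[\psi(\varepsilon)^2|x]$ and $\varphi(x)=E[\psi'(\varepsilon)|x]$. The maximal deviation over a set $\mathcal D$ of volume one is
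$$T_n=\sup_{x\in\mathcal D}\frac{r_n(x)\,|\hat\theta_\tau(x)-\theta_0(x)|}{\|K\|_2},\qquad r_n=\frac{\sqrt{Nf}\,\varphi}{\sigma}.$$
We write
$$L=\log(1/h),\quad \ell=\sqrt{2dL},\quad k_j=\int K^j,\quad \Gamma=k_2^{-1}\int\nabla K\,\nabla K^\top,\quad H=(2\pi)^{-d/2}\sqrt{\det\Gamma},$$
$$c_n=(2\pi)^{-1/2}Hh^{-d}\ell^{d-1},\qquad d_n=\ell+\ell^{-1}\log\{(2\pi)^{-1/2}H\ell^{d-1}\}.$$
The limit theorem of CPDH, which we call the *classical law*, is
$$P\{\ell(T_n-d_n)\le a\}\to\exp(-2e^{-a}),\qquad a\in\mathbb R.\tag{1}$$

For small $N$ the Gaussian exponent has to be replaced by the rate function
$$J(p,q)=\sup_{\lambda\in\mathbb R}\int\big\{1-(1-p)e^{\lambda qK(v)}-p\,e^{-\lambda(1-q)K(v)}\big\}\,dv .\tag{2}$$
It depends on the kernel alone. In the quantile case define
$$\Lambda_n(u)=c_n\sum_\pm\int_{\mathcal D}\exp\big\{-Nf(x)J(p^\pm(x,u),\tau)\big\}dx,\qquad p^\pm(x,u)=F_\varepsilon\Big(\pm\frac{u\|K\|_2}{r_n(x)}\,\Big|\,x\Big).$$

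### 2.2. Asymptotic results

**THEOREM 2.1.** *Consider quantile regression under (A1)–(A3) and (Q) of Appendix A, and let $N/L\to\infty$. For every sequence $u\sim\ell$,*
$$P(T_n\le u)=\exp\{-\Lambda_n(u)\}+o(1).$$
*For large $n$ the equation $\Lambda_n(u)=2$ has a unique root $u_n$ in $[\ell/2,2\ell]$, and*
$$P\{\ell(T_n-u_n)\le a\}\to\exp(-2e^{-a}),\qquad a\in\mathbb R .$$

**Sketch of proof.** We do not linearize the estimator. Whether it leaves the corridor is essentially decided by the sign of the score on the boundary of the corridor. This score is a kernel sum of Bernoulli variables, and we compute the tail of its maximum by exponential tilting. The score must move by about $\sqrt{N/L}$ to change that tail by a constant factor. The tilted sum can be approximated at this resolution as soon as $N/L\to\infty$. Appendix B gives the full proof. $\square$

**Proposition 2.2.** *Under (A1)–(A3) and (Q), $\sup_{\mathcal D}|\hat\theta_\tau-\theta_0|\to0$ in probability for every choice of minimizers if and only if $N/L\to\infty$.*

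The classical law holds on a smaller range, which is governed by the coefficient
$$\gamma(x)=\frac{\sigma}{2}\sqrt{\frac{k_2}{f(x)}}\left\{\frac{\partial_wf_\varepsilon(0|x)}{f_\varepsilon(0|x)^2}-\frac{1-2\tau}{\tau(1-\tau)}\Big(1-\frac{k_3}{3k_2^2}\Big)\right\}.$$

**THEOREM 2.3.** *In addition to the assumptions of Theorem 2.1, let $\partial_wf_\varepsilon$ exist and be continuous on the set in (Q).*

*(a) If $\ell^3/\sqrt N\to c\in[0,\infty)$, then*
$$P\{\ell(T_n-d_n)\le a\}\to\exp\Big\{-2e^{-a}\int_{\mathcal D}\cosh(c\gamma(x))\,dx\Big\}.$$

*(b) If $\ell^3/\sqrt N\to\infty$ and $\gamma\not\equiv0$ on $\mathcal D$, this probability tends to zero for every $a$.*

*Thus (1) holds if $N/\log^3n\to\infty$, and for $\gamma\not\equiv0$ only then.*

At the threshold the classical corridor therefore undercovers, and below it the coverage tends to zero. Since any $s>0$ is allowed, second order kernels suffice in every dimension.

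**Remark 2.4.** If $\gamma\equiv0$ and $\partial_w^2f_\varepsilon$ is bounded, then $N/\log^2n\to\infty$ suffices for (1). For the median, with $f_\varepsilon(\cdot|x)$ constant near zero and $4k_2k_3\ne k_4$, this condition is also necessary.

For expectiles the limiting factor is the largest observation. The case $\tau=1/2$ of the next theorem is the Nadaraya–Watson estimator.

**THEOREM 2.5.** *Consider expectile regression under (A1)–(A3), and let $b>2$.*

*(a) If (E) holds and $\liminf n^{1-2/b}h^d\log n>0$, then (1) holds.*

*(b) If this lower limit is zero and $N/L\to\infty$, there are errors, independent of $X$ and satisfying (E), for which $T_n/\ell$ is not bounded in probability. In particular, (1) fails.*

### 2.3. Avoiding the scaling factors

The centering $u_n$ depends on the error law. This dependence disappears if we shift the quantile level instead of the estimate, a device of Woodruff (1952) that Fan and Liu (2016) used in nonparametric quantile regression.

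Let $\hat f$ satisfy $\sup_{\mathcal D}|\hat f-f|=o_P(1/L)$. A kernel density estimator with bandwidth $n^{-1/(2d)}$ will do. For $\alpha\in(0,1)$, let $\underline\tau(x)<\tau<\overline\tau(x)$ be the solutions $q$ nearest to $\tau$ of
$$N\hat f(x)J(\tau,q)=\log c_n+\log2-\log|\log(1-\alpha)| .\tag{3}$$

**Corollary 2.6 (CC for quantile regression).** *Under the assumptions of Theorem 2.1,*
$$P\big\{\hat\theta_{\underline\tau(x)}(x)\le\theta_0(x)\le\hat\theta_{\overline\tau(x)}(x)\ \text{ for all }x\in\mathcal D\big\}\to1-\alpha .$$
*The width of this corridor is $(2+o_P(1))\,\ell\|K\|_2/r_n(x)$, uniformly in $x$.*

To first order this is the width of the classical corridor. We make no claim about the rate of the coverage error or about the bootstrap.

## Appendix A. Assumptions

Fix $s>0$, $0<\beta\le\min(s,1)$ and $r_0>0$. Let $\mathcal D'$ be the closed $r_0$-neighbourhood of $\mathcal D$. A family of functions is called *locally $s$-smooth* if, for $x\in\mathcal D$ and $|y-\theta_0(x)|\le r_0$, its member with index $y$ lies in a fixed Hölder ball of order $s$ on the $r_0$-ball around $x$.

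**(A1)** $K$ is Lipschitz and supported in $[-A,A]^d$. Moreover $\int K=1$, and $\int v^jK(v)\,dv=0$ for all multi-indices with $0<|j|<s$.

**(A2)** $\mathcal D$ is the closure of a bounded Lipschitz domain of volume one. On $\mathcal D'$, $f$ is positive and Hölder of order $s$, and $\theta_0$ is continuous. $F$ is continuous on $\mathbb R\times\mathcal D'$.

**(A3)** $h\to0$ and $NLh^{2s}\to0$.

**(Q)** The functions $F(y|\cdot)$ are locally $s$-smooth. On $[-r_0,r_0]\times\mathcal D'$, $f_\varepsilon$ is positive, continuous, and $\beta$-Hölder in $x$ uniformly in $w$.

**(E)** The functions $E[\psi(Y-y)|X=\cdot\,]$ are locally $s$-smooth. On $\mathcal D'$, $\theta_0$ and $\sigma^2>0$ are $\beta$-Hölder, and $f_\varepsilon$ and $E[|\varepsilon|^b|x]$ are bounded.

(A3) is the undersmoothing condition of CPDH, which we retain. Two conditions differ in form from theirs. We ask for a regular boundary, which boxes and convex bodies have. We also place the smoothness on the conditional mean of the score, since this is what determines the bias.

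## Appendix B. Proofs

Below, $c$ and $C$ are positive constants, and "whp" means with probability tending to one. Put $\Delta=\sqrt{N/L}$, so that $N/\Delta=\Delta L=\sqrt{NL}$. Except in the proof of Proposition 2.2 we have $\Delta\to\infty$. With (A3) this gives $L\asymp\log n$, so $h$ is polynomially small, and $Nh^s=o(\Delta)$.

We extend the sample to an infinite sequence and let $n'$ be an independent Poisson variable with mean $n$. Whp $|n'-n|\le n^{2/3}$. The first $n'$ observations form a Poisson process.

We use the following theorem of Bentkus (2003). For i.i.d. centred vectors $V_i\in\mathbb R^k$ with identity covariance, the law of $m^{-1/2}\sum_{i\le m}V_i$ differs from the standard normal law by at most $C_kE|V_1|^3/\sqrt m$ on convex sets. Splitting a Poisson process into $m\to\infty$ i.i.d. parts gives the same statement for a standardized compensated integral of a bounded function $g$, with bound $C_k\int|g|^3d\nu$, where $\nu$ is the finite intensity.

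### B.1. The maximum of a Poisson field

All objects in this subsection except $K$ and $Q$ depend on $n$. Let $\Pi$ be a Poisson process with locally finite intensity $\nu=\nu_v(d\zeta)\,dv$ on $\mathbb R^d\times\mathbb R$, with marks $|\zeta|\le\kappa_n\to0$. For a bounded function $\chi$ put
$$Z[g]=\int g(v)\zeta\,d(\Pi-\nu)+\int g\chi\,dv,\qquad Z(z)=Z[K(z-\cdot)],$$
$$m_v(y)=\chi(v)y+\int(e^{y\zeta}-1-y\zeta)\,\nu_v(d\zeta).$$

**Proposition B.1.** *Let $Q$ be a fixed box and $u\to\infty$. Let $m$ be a $C^2$ function with $m(0)=0$ and $\int Km'(K)=0$. Suppose that, uniformly in $|y|\le\|K\|_\infty$ and $v\in Q+[-A,A]^d$,*
$$m_v'(y)-m'(y)\to0,\qquad m_v''(y)\sim m''(y)\sim u^2/k_2 .$$
*Put $I=-\int m(K)$.*

*(a) $P(\max_QZ>0)\sim|Q|\,(2\pi)^{-1/2}Hu^{d-1}e^{-I}$.*

*(b) Let the points carry second marks $\zeta'$, defining a field $\tilde Z$ that satisfies the same hypotheses with the same $u$. If $\int\zeta\zeta'\,d\nu_v\sim-u^2/k_2$ uniformly, then $P(\max_QZ>0,\ \max_Q\tilde Z>0)=o(u^{d-1}e^{-I})$.*

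**Proof.** *Step 1: change of measure.* We have $\log Ee^{Z(z)}=\int m_v(K(z-v))\,dv=-I+o(1)$. Let $P_z$ have density proportional to $e^{Z(z)}$. Under $P_z$, $\Pi$ is Poisson with intensity $e^{K(z-v)\zeta}\nu$. Hence, for $g$ supported in $Q+[-A,A]^d$,
$$E_zZ[g]=\int g(v)\,m_v'(K(z-v))\,dv,\qquad\operatorname{Var}_zZ[g]\sim u^2\|g\|_2^2/k_2,\tag{4}$$
and the cumulant of order $j\ge3$ is $O(\kappa_n^{j-2}u^2\|g\|_\infty^j)$. Put
$$Z_0=Z(z),\qquad G=u^{-1}Z[\nabla K(z-\cdot)],\qquad W(t)=Z(z+t/u)-Z(z)\quad\text{for }t\in T=u(Q-z),$$
and $M=\max_TW$. Multiplying the indicator of $\{\max_QZ>0\}$ by $\int_Qe^{Z(z)}dz\big/\int_Qe^{Z(z')}dz'=1$ gives
$$P(\max_QZ>0)\sim u^de^{-I}\int_QE_z\Theta\,dz,\qquad\Theta=\frac{e^{-Z_0}\mathbf 1\{Z_0+M>0\}}{\int_Te^{W(t)}dt}.\tag{5}$$
It suffices to show that $uE_z\Theta$ is uniformly bounded and tends to $(2\pi)^{-1/2}H$ for each interior $z$.

*Step 2: the shape of $W$.* Let $\varrho(e)=\|K(\cdot+e)-K\|_2^2/k_2$. By Rademacher's theorem and dominated convergence,
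$$\|K(\cdot+e)-K-e^\top\nabla K\|_2=o(|e|).\tag{6}$$
So $\varrho(e)=e^\top\Gamma e+o(|e|^2)$. Since $K$ has compact support, $\Gamma$ is positive definite and $\varrho(e)>0$ for $e\neq0$. Thus $\varrho(e)\ge c|e|^2$ on bounded sets.

Translation invariance gives $\int\{m(K(w+e))-m(K(w))\}\,dw=0$ and $\int\nabla K\,m'(K)=0$. Taylor's formula in the first identity, together with (4), yields uniformly on $T$
$$E_zW(t)=-(\tfrac12+o(1))\,u^2\varrho(t/u)+o(1).\tag{7}$$
The second identity gives $E_zG=o(1)$ and, almost everywhere,
$$|\nabla E_zW(t)|=u^{-1}\Big|\int\nabla K(w+t/u)\{m'(K(w))-m'(K(w+t/u))\}\,dw\Big|+o(1)\le C(1+|t|).$$
Also $E_zZ_0=o(1)$. As $\int K\nabla K=0$, the covariance of $(Z_0/u,G)$ tends to $\operatorname{diag}(1,\Gamma)$.

Let bars denote centering under $P_z$. By (4) and the cumulant bound, $\nabla\bar W(t)$ has uniformly bounded moments of every order. By Jensen's inequality so has
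$$\Xi=\Big(\int_T|\nabla\bar W(t)|^{2d+2}(1+|t|)^{-d-1}dt\Big)^{1/(2d+2)}.$$
Morrey's inequality on unit cubes in $T$ gives
$$|\bar W(t)-\bar W(t')|\le C\,\Xi\,(1+|t|)^{1/2}|t-t'|^{1/2},\qquad|t-t'|\le1.\tag{8}$$
Since $W(0)=0$, (7) and (8) imply
$$W(t)\le C(1+\Xi)(1+|t|)^{3/2}-c|t|^2.\tag{9}$$
Hence $0\le M\le C(1+\Xi)^4$, and $M$ is attained within $C(1+\Xi)^2$ of the origin. By (8) and the gradient bound, $W\ge M-1$ within distance $c(1+\Xi)^{-4}$ of the maximizer. Therefore $e^M/\int_Te^W\le C(1+\Xi)^{4d}$. If $Z_0<0$ and $\Theta\neq0$, then $|Z_0|\le M$. It follows that
$$\Theta\le C(1+\Xi)^{4d+8}/(1+Z_0^2).\tag{10}$$

*Step 3: splitting.* Under $P_z$, write $\Pi$ as the sum of two i.i.d. Poisson processes. By the Berry–Esseen bound, the contribution of either half to $Z_0$ falls in any given unit interval with probability at most $C/u$.

Let $\mathcal N$ be a seminorm of the centred process, and let $\mathcal N_1,\mathcal N_2$ be its values on the halves. If $\mathcal N>r$, one of them exceeds $r/2$, and the other half is independent of it. Thus
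$$uP_z(\mathcal N>r,\ j\le Z_0\le j+1)\le CP_z(\mathcal N_1>r/2)\qquad\text{for all }j.\tag{11}$$
Apply this to $\Xi+|\bar G|$, whose value on a half also has bounded moments of every order, and sum (10) over $j$. We obtain
$$uE_z\Theta\le C,\qquad\lim_{r\to\infty}\limsup_n\,uE_z\big[\Theta;\ \Xi+|G|+|Z_0|>r\big]=0.\tag{12}$$

*Step 4: the limit.* Fix an interior $z$, so that $T$ exhausts $\mathbb R^d$. For fixed $r'$ let $\mathcal N=\sup_{|t|\le r'}|\bar W(t)-t^\top\bar G|$. The variance at each $t$ tends to zero by (4) and (6), and (8) gives equicontinuity. So $\mathcal N\to0$ in probability, and the same holds for the halves. By (11), $uP_z(\mathcal N>\kappa,|Z_0|\le r)\to0$ for every $\kappa>0$.

Given $r$ and $\kappa$, choose $r'$ large and consider the event $\{\Xi+|G|+|Z_0|\le r,\ \mathcal N\le\kappa\}$. On it, (7) gives $W(t)=t^\top G-\frac12t^\top\Gamma t+O(\kappa)$ for $|t|\le r'$, and (9) controls $|t|>r'$. With $M(G)=\frac12G^\top\Gamma^{-1}G$ we get
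$$M=M(G)+O(\kappa),\qquad\int_Te^W=(1+O(\kappa))\,e^{M(G)}/H.$$

The Berry–Esseen error for $(Z_0/u,G)$ is $O(\kappa_n/u)=o(1/u)$. Hence $uP_z\{(Z_0,G)\in\cdot\}$ converges on bounded boxes to $(2\pi)^{-1/2}\,\mathrm{Leb}\otimes N(0,\Gamma)$, and so do the integrals of compactly supported Riemann integrable functions. Let $\kappa\to0$ and then $r\to\infty$, using (12). Since $\int e^{-y-M(g)}\mathbf 1\{y+M(g)>0\}\,dy=1$ for every $g$, we obtain $uE_z\Theta\to(2\pi)^{-1/2}H$. This proves (a).

*Step 5: part (b).* The hypotheses imply $m'(0)\sim-u^2$, so the drift function of $\tilde Z$ is $-u^2(1+o(1))$. Therefore
$$E_z\tilde Z(z')=-u^2\{2-\varrho(z'-z)/2+o(1)\}.$$
On bounded sets $\sup\varrho<4$, because $K(\cdot+e)=-K$ would contradict $\int K=1$. So this mean is at most $-cu^2$. By Morrey's inequality, the maximum of the centred field has $L^k$-norm $O(u)$ for every $k$. Hence $P_z(\max_Q\tilde Z>0)=o(u^{-2})$ uniformly in $z$. Insert the indicator of this event in (5) and apply Cauchy–Schwarz, noting that $E_z\Theta^2\le C$ by (10). $\square$

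The proposition applies to arbitrary sequences. It therefore holds uniformly over any family of fields that satisfies its hypotheses uniformly.

### B.2. From boxes to the whole domain

For fixed $R>2A$, tile $\mathbb R^d$ by cubes $B$ of side $Rh$. For each cube meeting $\mathcal D$ choose $x_B\in B\cap\mathcal D$. Cover $B$ by its *core*, the concentric cube of side $(R-2A)h$, and by $2d$ slabs of thickness $Ah$. We call these sets the boxes of $B$.

**Lemma B.2.** *Let $0<\mu_n\le h^{-d/2}$ on $\mathcal D$, with $|\log\mu_n(x)-\log\mu_n(x')|\le CL|x-x'|^\beta$. Let $\mathcal V\subset\mathcal D$ be a random set. Suppose that for every $R$ and every box $Q$ there are events $\underline A(Q)$ and $\overline A(Q)$ with the following properties.*

1. *They are determined by the Poisson observations in $Q+[-Ah,Ah]^d$.*
2. *Both have probability $(1+o(1))|Q|\mu_n(x_B)$, uniformly over the boxes.*
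3. *Whp, for all boxes at once, $\mathcal V\cap Q\ne\emptyset$ implies $\overline A(Q)$, and for $Q\subset\mathcal D$ the event $\underline A(Q)$ implies $\mathcal V\neq\emptyset$.*

*Then $P(\mathcal V=\emptyset)=\exp(-\int_{\mathcal D}\mu_n)+o(1)$.*

**Proof.** Put $\Lambda=\int_{\mathcal D}\mu_n$. The function $\mu_n$ varies by a factor $1+o(1)$ on a cube, and by a bounded factor over distances $L^{-1/\beta}$. As $\mathcal D$ is Lipschitz, $\Lambda\ge cL^{-d/\beta}\sup\mu_n$, while the cubes meeting $\partial\mathcal D$ have total volume $O(h)$. Thus $\sum_B|B|\mu_n(x_B)\sim\Lambda$, whether we sum over the cubes inside $\mathcal D$ or over those meeting it.

Events of distinct cores are independent and have uniformly small probabilities. Hence
$$P(\mathcal V=\emptyset)\le\exp\{-(1+o(1))(1-2A/R)^d\Lambda\}+o(1).$$
Along subsequences with bounded $\Lambda$, a union bound over the slabs gives
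$$P(\mathcal V=\emptyset)\ge e^{-\Lambda}-2dA\Lambda/R-o(1).$$
Pass to subsequences on which $\Lambda$ converges in $[0,\infty]$, and let $R\to\infty$. $\square$

### B.3. Reduction of the quantile score

For $X_i\in\mathcal D'$, the variable $U_i=F(Y_i|X_i)$ is uniform given $X_i$. Define
$$\Psi(x,y,q)=\sum_{i\le n}K_i(x)(q-\mathbf 1\{Y_i\le y\}),\qquad\Phi(x,t,q)=\sum_{i\le n'}K_i(x)(q-\mathbf 1\{U_i\le t\}).$$
The right derivative in $y$ of the quantile objective is $-\Psi$.

*Discretization.* Partition the ranges of $x$, $t$ and $q$ into sets of diameter at most $n^{-3}$. Partition the range of $y$ into $O(n^3)$ intervals $\mathcal I$ with $P(X\in\mathcal D',Y\in\mathcal I)\le n^{-3}$. Whp no interval contains two of the relevant $U_i$ or $Y_i$ with $i\le2n$. Our sums and their expectations then vary by $O(1)$ on each product cell. So a supremum over any parameter set may be replaced, at a cost $O(1)$, by a maximum over $n^{O(1)}$ points of that set.

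In particular, Bernstein's inequality gives whp
$$\sup_{x\in\mathcal D,\ y\le\infty}\Big|\sum_{i\le n}K_i(x)\mathbf 1\{Y_i\le y\}-E\sum_{i\le n}K_i(x)\mathbf 1\{Y_i\le y\}\Big|\le C\sqrt{NL}.\tag{13}$$
By (A2), the expectation is $N\{f(x)F(y|x)+o(1)\}$ uniformly. Under (Q), for $|y-\theta_0(x)|\le r_0$, the term $o(1)$ is $O(h^s)$, and so is the corresponding term for $y=\infty$. Hence for every $C_0$ and every sufficiently large $C_1$, whp, for all $x\in\mathcal D$ and $|q-\tau|\le C_0/\Delta$,
$$\Psi(x,y,q)>0\ \text{ for }y\le\theta_0(x)-C_1/\Delta,\qquad\Psi(x,y,q)<0\ \text{ for }y\ge\theta_0(x)+C_1/\Delta.\tag{14}$$
On this event minimizers exist, and all lie within $C_1/\Delta$ of $\theta_0(x)$.

**Lemma B.3.** *For each $C_1$, $\Psi(x,y,q)-\Phi(x,F(y|x),q)=o_P(\Delta)$ uniformly over $x\in\mathcal D$, $|y-\theta_0(x)|\le C_1/\Delta$ and $|q-\tau|\le C_1/\Delta$.*

**Proof.** Let $\xi_1,\dots,\xi_m$ be i.i.d. with $|\xi_1|\le C$ and $mP(\xi_1\neq0)\le Nn^{-c}$. For fixed $D$ put $\lambda=D\log n/\Delta=o(\log n)$. Then
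$$\log E\exp\Big\{\pm\lambda\sum(\xi_i-E\xi_i)\Big\}\le C'\lambda^2e^{2C\lambda}Nn^{-c}\to0.$$
So for each $\kappa>0$ the centred sum exceeds $\kappa\Delta$ in modulus with probability at most $4n^{-D\kappa}$. Here $D$ is arbitrary. By discretization, it suffices to write the difference as a sum of two sums of this kind, with means $o(\Delta)$.

The first is $\sum_{i\le n}K_i(x)(\mathbf 1\{U_i\le F(y|x)\}-\mathbf 1\{Y_i\le y\})$. Almost surely $\mathbf 1\{Y_i\le y\}=\mathbf 1\{U_i\le F(y|X_i)\}$, so a summand is nonzero with probability $O(h^{d+\beta})$. The mean of the sum is
$$N\int K(v)f(x-hv)\{F(y|x)-F(y|x-hv)\}\,dv=O(Nh^s)=o(\Delta).$$

The second consists of the terms of $\Phi$ with indices between $n$ and $n'$. Given $n'$ with $|n'-n|\le n^{2/3}$, the expected number of nonzero terms is $O(Nn^{-1/3})$. Since $q-F(y|x)=O(1/\Delta)$, the mean is $O(\Delta Ln^{-1/3})=o(\Delta)$. $\square$

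If $K$ takes negative values, $\Phi$ is not monotone in $t$. We deal with this by a stopping argument in the style of Ottaviani's inequality. For a box $Q$, a level $q$ and $\eta>0$, define for $t$ ranging in $[0,1]$
$$\begin{aligned}\mathrm{In}(p)&=\{\exists x\in Q:\ \Phi(x,t,q)>\eta\ \text{for all }t\le p\},\\ \mathrm{Mid}(p)&=\{\exists x\in Q:\ \Phi(x,p,q)>0\},\\ \mathrm{Out}(p)&=\{\exists x\in Q,\ t\ge p:\ \Phi(x,t,q)\ge-\eta\}.\end{aligned}$$
Clearly $\mathrm{In}(p)\subset\mathrm{Mid}(p)\subset\mathrm{Out}(p)$.

**Lemma B.4.** *Let $p\ge\tau/2$, $\eta\to\infty$ and $\eta=o(N)$. There is $r=C\eta/N$ such that, uniformly in $Q$, $p$ and $q$,*
$$P(\mathrm{In}(p-r))\ge(1-o(1))\,P(\mathrm{Out}(p))-e^{-cN}.$$

**Proof.** Outside an event of probability $e^{-cN}$ we have, for all $x\in Q$ and $t\ge\tau/2$,
$$\sum_{i\le n'}K_i(x)^2\le CN,\qquad\sum_{i\le n'}K_i(x)\mathbf 1\{U_i<t\}\ge c_0N.\tag{15}$$
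To see this, cover the range of $(x/h,t)$ by a bounded number of small cells. On each cell, bound the summands by their supremum or infimum and apply Chernoff's inequality.

Condition on the number and locations of the points in $Q+[-Ah,Ah]^d$. Reveal their marks $U_i$, with their indices, in decreasing order. Stop at the first $t^*\in\{1\}\cup\{U_i:U_i>p\}$ for which $\max_Q\Phi(\cdot,t^*-,q)\ge-\eta$. Up to a null set, we stop exactly on $\mathrm{Out}(p)$. Let $x^*$ be the lexicographically first maximizer.

The pair $(x^*,t^*)$, and whether (15) holds at it, are determined by what has been revealed. For the unrevealed points, the variables $V_i=1-U_i/t^*$ are conditionally i.i.d. uniform. With sums over these points,
$$\Phi(x^*,t^*(1-\rho),q)\ge-\eta+\sum K_i(x^*)\mathbf 1\{V_i<\rho\},\qquad0<\rho\le1.$$
The process $\rho^{-1}\sum K_i(x^*)\mathbf 1\{V_i<\rho\}$ is a martingale as $\rho$ decreases. If (15) holds at $(x^*,t^*)$, its mean is at least $c_0N$ and its variance at $\rho=r$ is at most $CN/r$.

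Take $r=5\eta/(c_0N)$. By Doob's inequality the martingale stays above $c_0N/2$ on $[r,1]$ with conditional probability $1-O(1/\eta)$. In that case $\Phi(x^*,t,q)>\eta$ for all $t\le t^*(1-r)$, and hence for all $t\le p-r$. $\square$

### B.4. Coverage of general quantile corridors

Let $\xi$ equal $q$ with probability $1-p$ and $q-1$ with probability $p$. The integral in (2) is $-\int E(e^{\lambda K\xi}-1)$. It is analytic and strictly concave in $\lambda$, and for $p=q$ it is maximal at $\lambda=0$. By the implicit function theorem, near $(\tau,\tau)$ the maximizer satisfies $\lambda\sim(p-q)/(k_2\sigma^2)$, and
$$J(p,q)=(p-q)^2J_1(p,q),\qquad J_1\text{ analytic},\quad J_1(\tau,\tau)=\frac1{2k_2\sigma^2}.\tag{16}$$

**Proposition B.5.** *Grant the assumptions of Theorem 2.1. Let $g^\pm=\theta_0+O(1/\Delta)$ and $q^\pm=\tau+O(1/\Delta)$ be deterministic functions on $\mathcal D$, and put $p^\pm(x)=F(g^\pm(x)|x)$. Suppose that $\Delta p^\pm$ and $\Delta q^\pm$ have bounded $\beta$-Hölder seminorms, and that $\pm(p^\pm-q^\pm)\sim\ell\sigma\sqrt{k_2/(Nf)}$ uniformly. Then*
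$$P\big\{\hat\theta_{q^+(x)}(x)\le g^+(x),\ \hat\theta_{q^-(x)}(x)\ge g^-(x)\ \text{ for all }x\in\mathcal D\big\}=\exp\Big\{-\int_{\mathcal D}(\mu^++\mu^-)\Big\}+o(1),$$
*where $\mu^\pm=c_n\exp\{-NfJ(p^\pm,q^\pm)\}$.*

**Proof.** We apply Lemma B.2 to the set $\mathcal V$ where one of the two inequalities fails. By (16), $\mu^\pm=h^{o(1)}$ and $\log\mu^\pm$ has $\beta$-Hölder seminorm $O(L)$.

Consider first the upper boundary, and drop the superscript. A subscript $B$ denotes evaluation at $x_B$. Choose $\eta\to\infty$ with $\Delta L^2h^\beta\le\eta=o(\Delta)$, such that the supremum in Lemma B.3 is whp at most $\eta/2$. On $B\cap\mathcal D$ we have $|p-p_B|+|q-q_B|\le Ch^\beta/\Delta=o(\eta/N)$. Hence whp
$$|\Psi(x,y,q(x))-\Phi(x,F(y|x),q_B)|<\eta$$
for all $B$, all $x\in B\cap\mathcal D$ and all $|y-\theta_0(x)|\le C_1/\Delta$.

If $\hat\theta_{q(x)}(x)>g(x)$, then $\Psi(x,y,q(x))\ge0$ for $y$ just below the minimizer. Conversely, if $\Psi(x,y,q(x))>0$ for all $y\le g(x)$, then every minimizer exceeds $g(x)$. Together with (14), this shows that the events $\mathrm{In}(p_B+\eta/N)$ and $\mathrm{Out}(p_B-\eta/N)$, at level $q_B$, have property 3 of Lemma B.2 for the upper boundary.

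To compute their probabilities, let $p'=p_B+O(\eta/N)$ and let $\lambda>0$ be the maximizer in $J(p',q_B)$. The field $Z(z)=\lambda\Phi(hz,p',q_B)$ has the form of Section B.1, with $\kappa_n=O(1/\Delta)$ and
$$m_v(y)=Nf(hv)\,E(e^{y\lambda\xi}-1).$$
Let $m$ be the same expression with $f_B$ in place of $f(hv)$. Then:

- $m_v'-m'=O(Lh^\beta)$;
- $m_v''\sim m''\sim Nf_B\lambda^2\sigma^2\sim\ell^2/k_2$;
- $\int Km'(K)=0$, which is the first order condition for $\lambda$;
- $I=Nf_BJ(p',q_B)=Nf_BJ(p_B,q_B)+O(\eta/\Delta)$, by (16).

Proposition B.1(a), with $u=\ell$ and a translate of $Q/h$, gives $P(\mathrm{Mid}(p'))\sim|Q|\mu^+(x_B)$. This is $h^{d+o(1)}$, which dominates $e^{-cN}$. By Lemma B.4 and the inclusions preceding it, $\mathrm{In}(p')$ and $\mathrm{Out}(p')$ have asymptotically the same probability.

For the lower boundary apply the same argument to $-Y$ and $1-U$, noting that $J(1-p,1-q)=J(p,q)$. The marks of the upper and lower fields satisfy $\int\zeta\zeta'\,d\nu_v\sim-\ell^2/k_2$. By Proposition B.1(b), the intersection of the two inner events is negligible. Taking for $\underline A(Q)$ the union of the inner events, and for $\overline A(Q)$ the union of the outer events, we obtain all hypotheses of Lemma B.2 with $\mu_n=\mu^++\mu^-$. $\square$

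### B.5. Proofs of the results on quantiles

**Proof of Theorem 2.1.** Take $q^\pm=\tau$ and $g^\pm=\theta_0\pm u\|K\|_2/r_n$. Then
$$p^\pm-\tau=\int_0^{\pm u\|K\|_2/r_n(x)}f_\varepsilon(w|x)\,dw,$$
so (Q) gives the hypotheses of Proposition B.5. This proves the first assertion.

By (16), uniformly in $x$ and in $u\in[\ell/2,2\ell]$, the exponent $NfJ(p^\pm,\tau)$ is asymptotic to $u^2/2$, and its derivative in $u$ is asymptotic to $u$. Since $\log c_n\sim\ell^2/2$, the function $\Lambda_n$ decreases strictly through the value 2, at a point $u_n\sim\ell$. Moreover $\Lambda_n(u_n+a/\ell)\to2e^{-a}$. $\square$

**Proof of Theorem 2.3.** For $q=\tau$ and $p=\tau+\delta$ we have
$$E\xi=-\delta,\qquad E\xi^2=\sigma^2+(1-2\tau)\delta,\qquad E\xi^3=-\sigma^2(1-2\tau)+O(\delta).$$
Expanding (2) at $\lambda=\delta/(k_2\sigma^2)+O(\delta^2)$ gives
$$J(\tau+\delta,\tau)=\frac{\delta^2}{2k_2\sigma^2}\Big\{1-\frac{1-2\tau}{\sigma^2}\Big(1-\frac{k_3}{3k_2^2}\Big)\delta+O(\delta^2)\Big\}.$$
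With $\delta_0=u\sigma\sqrt{k_2/(Nf)}$,
$$p^\pm-\tau=\pm\delta_0+\frac{\partial_wf_\varepsilon(0|x)}{2f_\varepsilon(0|x)^2}\,\delta_0^2+o(\delta_0^2).$$
Hence, uniformly in $x$,
$$NfJ(p^\pm,\tau)=\frac{u^2}2\pm\{\gamma(x)+o(1)\}\frac{u^3}{\sqrt N}.\tag{17}$$
For $u=d_n+a/\ell$ we have $c_ne^{-u^2/2}\to e^{-a}$. In case (a), therefore, $\Lambda_n(u)\to2e^{-a}\int_{\mathcal D}\cosh(c\gamma)$. In case (b), $|\gamma|$ is bounded below on a set of positive volume, so $\Lambda_n(u)\to\infty$. The last assertion follows by passing to subsequences. $\square$

**Proof of Remark 2.4.** If $\gamma\equiv0$ and $\partial_w^2f_\varepsilon$ is bounded, the right side of (17) becomes $u^2/2+O(u^4/N)$. For the median, $Ee^{y\xi}=\cosh(y/2)-2\delta\sinh(y/2)$. With a locally constant density this gives
$$NfJ(p^\pm,\tfrac12)=\frac{u^2}2+\frac{4k_2k_3-k_4+o(1)}{24k_2^2f}\cdot\frac{u^4}N .$$
The last term has constant sign. So $\Lambda_n(d_n+a/\ell)\to2e^{-a}$ forces $\ell^4/N\to0$. $\square$

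**Proof of Proposition 2.2.** Sufficiency follows from (14). For necessity, pass to a subsequence on which $N\le CL$. If $N$ is bounded, the window of a given point is empty with probability bounded away from zero, and every real number is then a minimizer. So we may assume $N\to\infty$.

Choose $m\asymp h^{-d}$ points $x_j\in\mathcal D$ with disjoint windows $W_j=x_j+[-Ah,Ah]^d$. Let $P_j$ have density $\prod_{i\le n}(1+\kappa\mathbf 1\{X_i\in W_j\}\operatorname{sign}(U_i-\frac12))$ with respect to $P$. These densities are uncorrelated. Hence the $\chi^2$-distance of $m^{-1}\sum_jP_j$ from $P$ is at most $m^{-1}e^{C\kappa^2N}$, which tends to zero for small fixed $\kappa$.

Put $\pi(t)=t-\kappa\min(t,1-t)$. Under $P_j$, the law of large numbers and the monotonicity of the sums formed with the positive and negative parts of $K$ give
$$\sup_y\big|N^{-1}\Psi(x_j,y,\tau)-f(x_j)\{\tau-\pi(F(y|x_j))\}\big|\to0$$
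in probability, uniformly in $j$. Since $\pi(\tau)<\tau$, we get $\hat\theta_\tau(x_j)\ge\theta_0(x_j)+c$ whp under $P_j$. Thus $\sup_{\mathcal D}|\hat\theta_\tau-\theta_0|\ge c$ whp under the mixture, and hence under $P$. $\square$

**Proof of Corollary 2.6.** Let $\underline\tau_a<\tau<\overline\tau_a$ solve $NfJ(\tau,q)=\log c_n+a$. By (16), the map $q\mapsto\operatorname{sign}(q-\tau)\sqrt{J(\tau,q)}$ has an analytic inverse near $\tau$. So Proposition B.5 applies with $g^\pm=\theta_0$, $q^+=\underline\tau_a$ and $q^-=\overline\tau_a$. It gives limiting coverage $\exp(-2e^{-a})$, which equals $1-\alpha$ at $a=\log2-\log|\log(1-\alpha)|$.

For every $\kappa>0$, the solutions of (3) lie whp strictly between those for $a-\kappa$ and $a+\kappa$. Adding the optimality inequalities for two levels $q$ and $q'$ gives
$$(q'-q)(\hat\theta_{q'}-\hat\theta_q)\sum_{i\le n}K_i\ge0.$$
Whp $\sum K_i>0$ on $\mathcal D$, so the estimator is monotone in the level. Letting $\kappa\to0$ proves the coverage statement.

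For the width, note that $|\Psi(x,\hat\theta_q(x),q)|\le\|K\|_\infty$, because the $Y_i$ are distinct. Hence
$$(\overline\tau-\underline\tau)\sum K_i=\sum K_i\mathbf 1\{\hat\theta_{\underline\tau}<Y_i\le\hat\theta_{\overline\tau}\}+O(1).$$
By (14), both endpoints are within $C_1/\Delta$ of $\theta_0(x)$. Uniformly over such intervals, Bernstein's inequality and discretization bound the centred sum by $O_P(\sqrt{NL/\Delta}+L)=o_P(N/\Delta)$. The right side is therefore $Nf\varphi\,(\hat\theta_{\overline\tau}-\hat\theta_{\underline\tau})+o_P(N/\Delta)$. The left side is $(2+o_P(1))\,\ell\sigma\sqrt{k_2Nf}$. $\square$

### B.6. Proof of Theorem 2.5

*Linearization.* Now put
$$\Psi(x,y)=\sum_{i\le n}K_i(x)\psi(Y_i-y),\qquad\xi_i=\psi(\varepsilon_i),\qquad S(x)=\sum_{i\le n}K_i(x)\xi_i .$$
By (13), the slope of $\Psi$ in $y$ is $-Nf(x)\{\tau+(1-2\tau)F(y|x)+o_P(1)\}$ uniformly. So whp $\Psi(x,\cdot)$ is strictly decreasing for every $x$, and $\hat\theta_\tau(x)$ is its zero.

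Let $y=\theta_0(x)+w$ with $|w|\le C/\Delta$. On the window of $x$ we have $|\psi(Y_i-y)-\xi_i|\le C(h^\beta+1/\Delta)$. By (E), $E\Psi(x,y)=-Nf\varphi w+O(Nw^2+Nh^s)$, while $ES(x)=0$. Bernstein's inequality on a grid in $(x,y)$ gives, uniformly,
$$\Psi(x,\theta_0(x)+w)=S(x)-Nf(x)\varphi(x)w+O_P\big(L+Nh^s+h^\beta\sqrt{NL}\big).\tag{18}$$
The remainder is $o_P(\sqrt{NL})$, and it is $o_P(\Delta)$ if $N/L^3\to\infty$. At $w=u\|K\|_2/r_n$ the term $Nf\varphi w$ equals $u\,s_n(x)$, where $s_n=\sigma\sqrt{k_2Nf}$.

*Part (a).* The hypothesis says that $n=O((NL)^{b/2})$, so $N$ grows polynomially. By (18) it suffices to prove the classical law for $\sup_{\mathcal D}|S|/s_n$. Changes of $S$ of size $o_P(\Delta)$ do not affect this law.

Put $\omega=\sqrt N\,n^{-c_0}$, with $c_0>0$ small enough for the finitely many requirements below. Call an observation *large* if $X_i\in\mathcal D'$ and $|\xi_i|>\omega$. This has probability $O(\omega^{-b})$, and $n\omega^{-b}\le n^{c_0b+o(1)}$. By first moment bounds, whp:

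- there are at most $n^{2c_0b}$ large observations among the first $2n$;
- no two of them share a window, since $(n\omega^{-b})^2h^d\to0$;
- none has its index between $n$ and $n'$.

The truncated variable $\xi'=\xi\mathbf 1\{|\xi|\le\omega\}$ satisfies
$$E[\xi'|x]=O(\omega^{1-b}),\qquad E[\xi'^2|x]=\sigma^2(x)+O(\omega^{2-b}).$$
The quantities $\sqrt N\omega^{1-b}$ and $\omega^{2-b}$ are polynomially small. By Bernstein's inequality on a grid, the truncated terms with indices between $n$ and $n'$ contribute
$$O_P\big(\sqrt{NLn^{-1/3}}+\omega L+N\omega^{1-b}\big)=o_P(\Delta).$$
Thus $S=S'+S''+o_P(\Delta)$, where $S'$ and $S''$ are the sums over the small and the large observations with $i\le n'$. These two fields are independent.

For $u\asymp\ell$ and a box $Q$ of $B$, apply Proposition B.1 to
$$Z(z)=\pm\frac{u\,S'(hz)}{s_n(x_B)}-u^2,\qquad m(y)=u^2\Big(\frac{y^2}{2k_2}-y\Big).$$
The marks are $O(\ell n^{-c_0})$. By the moment estimates above and the Hölder conditions, $m_v'-m'$ and $m_v''-m''$ are polynomially small. Also $\int Km'(K)=0$ and $I=u^2/2$. The two signs satisfy the condition of part (b) of the proposition. Therefore
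$$P\{\max_Q|S'|>u\,s_n(x_B)\}\sim2|Q|\,h^{-d}(2\pi)^{-1/2}Hu^{d-1}e^{-u^2/2}.\tag{19}$$
On a cube, $s_n$ varies by a factor $1+O(h^\beta)$. So Lemma B.2, with $\mu_n=2e^{-a}$, gives the classical law for $\sup_{\mathcal D}|S'|/s_n$.

It remains to remove $S''$. A finite $b$-th moment gives $\max|\xi_i|=o_P(n^{1/b})=o_P(\sqrt{NL})$, the maximum being over $i\le2n$ with $X_i\in\mathcal D'$. As each window contains at most one large observation, $\sup|S''|/s_n=o_P(\ell)$.

Moreover, $S''$ vanishes outside $O(n^{2c_0b})$ cubes, and these cubes are independent of $S'$. By (19) with $u=\ell/2$, the probability that $|S'|/s_n$ exceeds $0.6\,\ell$ on one of them is at most $n^{2c_0b}h^{d/4+o(1)}+o(1)\to0$. So whp both $|S'|/s_n$ and $|S'+S''|/s_n$ stay below $0.7\,\ell$ on these cubes, and they coincide elsewhere. This proves (a).

*Part (b).* Choose sample sizes $n_j$, with corresponding $N_j$ and $L_j$, such that $n_j\ge2^j(N_jL_j)^{b/2}$ and $\sum_j j/n_j\le1/2$. Let $\xi$ be the sum of a standard normal variable and an independent discrete variable. The latter puts mass $j/n_j$ on each of the points $\pm2j\sqrt{N_jL_j}$ and the remaining mass on zero.

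Then $\xi$ is symmetric, has a bounded density, and satisfies $E|\xi|^b<\infty$ because $\sum_j j^{b+1}2^{-j}<\infty$. Take $\theta_0=0$ and $\varepsilon=\psi^{-1}(\xi)$, independent of $X$. Assumption (E) holds.

For $n=n_j$ there is whp an observation with $|\xi_i|\ge j\sqrt{NL}$ whose covariate lies in a fixed ball in the interior of $\mathcal D$. Take the first such $i$, and choose $x\in\mathcal D$ with $|K_i(x)|=\|K\|_\infty$. Given all covariates and all moduli $|\xi_l|$, the signs are independent and symmetric. Hence $|S(x)|\ge\|K\|_\infty\,j\sqrt{NL}$ with conditional probability at least $1/2$. By (18) and the monotonicity of $\Psi$,
$$\liminf_jP(T_{n_j}>C\ell)\ge1/2\qquad\text{for every }C.\qquad\square$$
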